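\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Haus}[1]{\mathscr H^{#1}}
\newcommand{\Leb}[1]{\mathscr L^{#1}}
\newcommand{\I}{\mathcal I}
\newcommand{\mres}{\mathbin{\llcorner}}
\renewcommand{\div}{\mathrm{div}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Capa}{Cap}

\begin{document}

\title[Rigidity of the exceptional sets of $BV^{\alpha,p}$ functions]
{The precise representative of $BV^{\alpha,p}$ functions in the critical dimension and the rigidity of its exceptional sets}
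\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fractional gradient, fractional variation, precise representative, fractional capacity, removable set, bilipschitz map}
\subjclass[2020]{Primary 46E35. Secondary 28A78, 31B15, 42B20}

\begin{abstract}
We study the sets on which a function of bounded fractional variation of order $\alpha\in(0,1)$ can fail to have a precise representative, together with the null sets of the associated capacity and the removable sets for bounded solutions of $\div^\alpha F=0$. For $\alpha=1$, these are the $\Haus{n-1}$-null sets. For $\alpha<1$ and $n\ge2$, we prove that none of the three classes has an affine invariant description. In fact, the only bilipschitz, or even quasiconformal, maps of $\R^n$ preserving any of them are the similarities. We also find the optimal statement in terms of Hausdorff measures: the precise representative always exists almost everywhere for the gauge $r^{n-\alpha}\omega(r)$ if and only if $\int_0^1\omega(r)^2\,\frac{dr}r<+\infty$.
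\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The fractional variation and its exceptional sets}

Given $\alpha\in(0,1)$, the \emph{fractional gradient} of $g\in C^\infty_c(\R^n)$ is
\[
\nabla^\alpha g(x)=\mu_{n,\alpha}\int_{\R^n}\frac{(y-x)(g(y)-g(x))}{|y-x|^{n+\alpha+1}}\,dy,
\]
with $\mu_{n,\alpha}>0$ a normalizing constant, and the \emph{fractional divergence} $\div^\alpha$ is the formal adjoint of $-\nabla^\alpha$. For $p\in[1,+\infty]$, the space $BV^{\alpha,p}(\R^n)$ consists of those $f\in L^p(\R^n)$ whose distributional fractional gradient is a finite measure $D^\alpha f$. We write $BV^\alpha(\R^n)$ when $p=1$, and $S^{\alpha,1}(\R^n)$ for the closed subspace of $BV^\alpha(\R^n)$ on which $D^\alpha f$ is absolutely continuous. Both are normed by $\|f\|_{L^1}+|D^\alpha f|(\R^n)$. This theory was developed by Comi and Stefani~\cite{CS19} and by Comi, Spector and Stefani~\cite{CSS22}.

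The main known result on the pointwise behavior of $f\in BV^{\alpha,p}(\R^n)$ is \cite[Theorem~1.2]{CSS22}. It states that the \emph{precise representative}
\begin{equation}\label{eq:star}
f^\star(x)=\lim_{r\to0^+}\frac1{|B_r|}\int_{B_r(x)}f\,dy
\end{equation}
exists $\Haus{n-\alpha+\eps}$-a.e.\ for each $\eps>0$. This leaves open what happens in the critical dimension $n-\alpha$, and how the sets where~\eqref{eq:star} fails can be recognized. There are three natural ways for a compact set $E\subset\R^n$ to be small in this theory.
\begin{itemize}
\item[(E)] $E$ is \emph{exceptional}: for some $f\in BV^\alpha(\R^n)$, the averages in~\eqref{eq:star} have a finite limit at no point of $E$.
\item[(C)] $E$ has \emph{zero capacity}, where, as in \cite[Definition~5.1]{CSS22},
\[
\Capa_{\alpha,1}(E)=\inf\big\{\|g\|_{S^{\alpha,1}} : g\in C^\infty_c(\R^n),\ g\ge\chi_E\big\}.
\]
\item[(R)] $E$ is \emph{removable}: if $F\in L^\infty(\R^n;\R^n)$ and $\div^\alpha F=0$ in $\R^n\setminus E$ in the sense of distributions, then $\div^\alpha F=0$ in $\R^n$.
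\end{itemize}

For $\alpha=1$, each of these properties is equivalent to $\Haus{n-1}(E)=0$, see~\cite{AFP00,FZ72,PT08}. For the Gagliardo space $W^{\alpha,1}(\R^n)\subset BV^\alpha(\R^n)$, the capacity is comparable to the Hausdorff content of dimension $n-\alpha$, see Ponce and Spector~\cite{PS20}. Spector~\cite{S19} showed that the corresponding strong-type trace inequality fails for $\nabla^\alpha$, so the answer for $BV^\alpha$ may be expected to be subtler.

Subtler answers are familiar from other problems of Painlev\'e type. Removability has been characterized for bounded analytic functions by Tolsa~\cite{T03,T05}, for Lipschitz harmonic functions by D\k{a}browski and Tolsa~\cite{DT24}, and for Riesz kernels of dimension or codimension less than one by Mateu, Prat and Verdera~\cite{MPV05} and by Jaye, Nazarov, Reguera and Tolsa~\cite{JNRT20}. No Hausdorff measure describes the removable sets in these problems. Nevertheless, in each of them the answer is metric, in the sense that it is invariant under bilipschitz maps. When $n=1$, property~(R) is a case of~\cite{MPV05}, and so it is bilipschitz invariant too.

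\subsection{Rigidity of the exceptional sets}

Our main result shows that no such theorem holds for the fractional variation when $n\ge2$.

We call $x$ a \emph{Lebesgue point} of $f$ if the limit~\eqref{eq:star} is finite and
\[
\lim_{r\to0^+}\frac1{|B_r|}\int_{B_r(x)}|f-f^\star(x)|^q\,dy=0
\quad\text{for all } q\in\Big[1,\frac n{n-\alpha}\Big).
\]
We say that $f$ \emph{oscillates} at $x$ if the averages in~\eqref{eq:star} have lower limit $0$ and upper limit $1$. A matrix is \emph{conformal} if it is a multiple of an orthogonal matrix.

\begin{theorem}[A set detecting conformality]\label{res:main}
Let $n\ge2$ and $\alpha\in(0,1)$. There is a compact set $K\subset\R^n$ with $0<\Haus{n-\alpha}(K)<+\infty$ and the following properties.
\begin{enumerate}[(i)]
\item If $p\in[1,+\infty]$ and $f\in BV^{\alpha,p}(\R^n)$, then $\Haus{n-\alpha}$-a.e.\ point of $K$ is a Lebesgue point of $f$. A compact set $K_0\subset K$ with $\Haus{n-\alpha}(K_0)>0$ has none of the properties {\rm(E)}, {\rm(C)}, {\rm(R)}.
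\item Let $K_0\subset K$ be compact. Let $\Phi$ be a homeomorphism of $\R^n$ which is differentiable at every point of $K_0$, with $D\Phi$ bounded, invertible and nowhere conformal on $K_0$. Then $\Phi(K_0)$ has all of the properties {\rm(E)}, {\rm(C)}, {\rm(R)}. Moreover, there is a compactly supported $f\in S^{\alpha,1}(\R^n)$, with $0\le f\le1$, which oscillates at $\Phi(x)$ for $\Haus{n-\alpha}$-a.e.\ $x\in K_0$.
\end{enumerate}
\end{theorem}

For instance, $K$ has positive capacity, but its image under an arbitrarily small stretching of one coordinate has capacity zero. The function in~(ii) belongs to $BV^{\alpha,p}(\R^n)$ for every $p$. Theorem~\ref{res:main} also determines which maps preserve the three classes of small sets.

\begin{theorem}[Rigidity]\label{res:rigidity}
Let $n\ge2$ and $\alpha\in(0,1)$, and fix one of the properties {\rm(E)}, {\rm(C)}, {\rm(R)}. A quasiconformal (in particular, a bilipschitz) homeomorphism of $\R^n$ sends every compact set with this property to a set with this property if and only if it is a similarity.
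\end{theorem}

Consequently, these classes cannot be described by Hausdorff measures, by Bessel or Besov capacities, by rectifiability, or by any other affine invariant condition.

The mechanism behind Theorem~\ref{res:main} is the following. A set $E$ of finite perimeter and volume generates the $BV^\alpha$ function $(-\Delta)^{\frac{1-\alpha}2}\chi_E$. Near a flat piece of $\partial E$, this function behaves like $\pm\dist(\cdot,\partial E)^{\alpha-1}$, with opposite signs on the two sides. We replace a flat piece by a zigzag with angles $\pm\beta$. We then put a thin layer of mass outside the facets of one type, and an equal layer inside the facets of the other type. The contributions of the two layers cancel, and we show that this cancellation holds in a suitable sense for every $BV^\alpha$ function. A non-conformal linear map changes the distances from the two types of facets by different factors, and leaves a remainder of order $\beta$. On the other hand, the zigzag increases the perimeter only by $\beta^2$. Repeating the operation $J$ times with $\beta=J^{-2/3}$, we gain $J^{1/3}$ at bounded cost. The set $K$ is built by nesting these configurations, and part~(i) follows from a martingale argument.

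The quadratic cost of a zigzag is a classical fact, which also underlies the traveling salesman theorem of Jones~\cite{J90}. That the \emph{norm} of $BV^\alpha$ behaves badly under linear maps is suggested by the theorem of Bonami and Poornima~\cite{BP87} on homogeneous multipliers of $\dot W^{1,1}$. This gives no information on null sets, since inequivalent norms can have the same ones.

\subsection{The optimal Hausdorff gauge}

Although Hausdorff measures cannot characterize the exceptional sets, one can determine exactly which of them vanish on all such sets. This gives the sharp form of \cite[Theorem~1.2]{CSS22}.

\begin{theorem}[The optimal gauge]\label{res:gauge}
Let $n\ge1$, $\alpha\in(0,1)$ and $h(r)=r^{n-\alpha}\omega(r)$, where $\omega>0$ is non-decreasing and $r^{-\alpha}\omega(r)$ is non-increasing on $(0,+\infty)$.
\begin{enumerate}[(i)]
\item If $\int_0^1\omega(r)^2\frac{dr}r<+\infty$, then $\Haus h$-a.e.\ point is a Lebesgue point of $f$, for every $f\in BV^{\alpha,p}(\R^n)$ and $p\in[1,+\infty]$.
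\item If $\int_0^1\omega(r)^2\frac{dr}r=+\infty$, then some compactly supported $f\in S^{\alpha,1}(\R^n)$ with $0\le f\le1$ oscillates on a set of positive $\Haus h$ measure.
\end{enumerate}
\end{theorem}

In particular, one cannot take $\eps=0$ in \cite[Theorem~1.2]{CSS22}, even for bounded functions, and the gauge $r^{n-\alpha}|\log r|^{-b}$ works precisely when $b>\frac12$. The integral condition in Theorem~\ref{res:gauge} was found by Eiderman, Nazarov and Volberg~\cite{ENV10} in their Cartan-type estimates for Riesz transforms of general measures, and part~(i) follows quickly from their work. Part~(ii) also uses the symmetrization of Prat~\cite{P04} and the criterion that we develop for Theorem~\ref{res:main}(ii).

\subsection{Future developments}

We do not give a geometric description of all the sets satisfying (E), (C) or (R). By Theorem~\ref{res:rigidity}, any such description has to involve Euclidean angles. Our construction suggests that it should measure the balance of mass on the two sides of a Lipschitz hypersurface.

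\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the notation and the known results that we use. In Section~\ref{sec:criterion} we prove a dual criterion for (E), (C) and (R). Section~\ref{sec:blocks} contains the zigzag construction. Theorems~\ref{res:main} and~\ref{res:rigidity} are proved in Section~\ref{sec:rigidity}, and Theorem~\ref{res:gauge} in Section~\ref{sec:gauge}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}

Throughout the paper,
\[
s=1-\alpha\in(0,1),\qquad m=n-\alpha=n-1+s.
\]
The letters $c,C$ denote positive constants depending only on $n$ and $\alpha$, unless a further dependence is indicated. Balls $B_r(x)$ are open and $B_r=B_r(0)$. For a finite scalar or vector measure $\sigma$, we put $\|\sigma\|=|\sigma|(\R^n)$ and
\[
\I\sigma(x)=\int_{\R^n}\frac{d|\sigma|(y)}{|x-y|^m}.
\]
We let $\mathcal O$ be the set of odd $1$-Lipschitz functions $\tau\colon\R\to\R$. It is invariant under $\tau\mapsto a^{-1}\tau(a\,\cdot)$ for $a>0$. For the Poincar\'e and trace inequalities, compactness and the coarea formula in $BV$, and for the differentiation of measures, we refer to~\cite{AFP00}.

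\subsection{Representation formulas}

Let $\kappa(x)=c\,x|x|^{-m-1}$, with $c>0$ chosen so that convolution with $\kappa$ has symbol $-i\xi|\xi|^{-1-\alpha}$. In the convolution of $\kappa$ with a vector measure, the scalar product is understood. Since $\nabla^\alpha$ has symbol $i\xi|\xi|^{\alpha-1}$,
\begin{equation}\label{eq:ftc}
f=\kappa*D^\alpha f\quad\text{a.e., for all } f\in BV^\alpha(\R^n),
\end{equation}
and this holds everywhere if $f\in C^\infty_c(\R^n)$. By \cite[Lemma~3.28]{CS19}, if $f\in BV^\alpha(\R^n)$, then $D^\alpha f=Du$ for some $u\in BV_{\rm loc}(\R^n)$. Conversely, for $u\in BV(\R^n)$ we have, almost everywhere,
\begin{equation}\label{eq:lap}
\kappa*Du(x)=(-\Delta)^{\frac s2}u(x)=c\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+s}}\,dy,
\end{equation}
and this function belongs to $BV^\alpha(\R^n)$, with
\begin{equation}\label{eq:interp}
D^\alpha(\kappa*Du)=Du,\qquad \|\kappa*Du\|_{L^1}\le C\|u\|_{L^1}^\alpha\|Du\|^s.
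\end{equation}
Suppose that $\chi_E\in BV(\R^n)$ and that $E$ coincides with a half-space $H$ in $B_\delta(x)$, where $x\notin\partial H$. Comparing $\chi_E$ with $\chi_H$ in~\eqref{eq:lap} and scaling, we get
\begin{equation}\label{eq:half}
\kappa*D\chi_E(x)=\pm c_0\dist(x,\partial H)^{-s}+O(\delta^{-s}).
\end{equation}
Here $c_0=c_0(n,\alpha)>0$, and the sign is positive for $x\in H$ and negative otherwise.

We also use the localization lemma \cite[Lemma~5.6]{CSS22}, with the estimate given by its proof: if $\zeta\in C^\infty_c(\R^n)$ and $f\in BV^{\alpha,p}(\R^n)$, then
\begin{equation}\label{eq:loc}
\|\zeta f\|_{BV^\alpha}\le C_{\zeta,p}\big(\|f\|_{L^p}+\|D^\alpha f\|\big).
\end{equation}
Thus all our statements on the existence of Lebesgue points reduce to the case $p=1$.

Fix a radial, radially non-increasing $\eta\in C^\infty_c(B_1)$ with $\eta=1$ on $B_{1/2}$, and set
\[
\kappa_r(x)=\kappa(x)\big(1-\eta(x/r)\big),
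\qquad\text{so that}\quad |\nabla\kappa_r(x)|\le C(r+|x|)^{-m-1}.
\]

\begin{lemma}[Lebesgue points and principal values]\label{res:leb}
Let $f\in BV^\alpha(\R^n)$ and $\mu=D^\alpha f$. Suppose that, as $r\to0^+$, $|\mu|(B_r(x))=o(r^m)$ and $\kappa_r*\mu(x)$ has a finite limit. Then $x$ is a Lebesgue point of $f$, and the limit is $f^\star(x)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:ftc}, $|f-\kappa_r*\mu|\le C\,\I(\mu\mres B_{2r}(x))$ a.e.\ in $B_r(x)$. For $q<\frac nm$, Minkowski's inequality bounds the $L^q$ average of the right-hand side over $B_r(x)$ by $C_q\,r^{-m}|\mu|(B_{2r}(x))=o(1)$. Moreover, for $y\in B_r(x)$,
\[
|\kappa_r*\mu(y)-\kappa_r*\mu(x)|\le C\sum_{j\ge0}2^{-j}\,\frac{|\mu|(B_{2^jr}(x))}{(2^jr)^m}=o(1).\qedhere
\]
\end{proof}

\subsection{Singular integrals}

Part~(i) of the next statement is due to Nazarov, Treil and Volberg~\cite{NTV98}; see also \cite[Chapter~2]{T14}. The linear dependence on $M$ follows by replacing $\gamma$ with $\gamma/M$. Part~(ii) is \cite[Theorem~4.6]{ENV10}.

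\begin{theorem}[Non-homogeneous Calder\'on--Zygmund estimates]\label{res:cz}
Let $\gamma$ be a finite positive measure on $\R^n$ and let $M>0$.
\begin{enumerate}[(i)]
\item Let $\mathsf k$ be either $\kappa$ or $|\cdot|^{-m}$, and put $T_r\sigma(x)=\int_{|x-y|>r}\mathsf k(x-y)\,d\sigma(y)$. Assume that $\gamma(B_r(x))\le Mr^m$ and that $\varphi\mapsto T_r(\varphi\gamma)$ has norm at most $M$ on $L^2(\gamma)$, for all $x\in\R^n$ and $r>0$. Then these operators have norm at most $CM$ on $L^4(\gamma)$, and
\[
\gamma\Big(\Big\{\sup_{r>0}|T_r\sigma|>t\Big\}\Big)\le\frac{CM}t\,\|\sigma\|
\]
for all finite measures $\sigma$ and all $t>0$.
\item If the Wolff potential
\[
\mathcal W\gamma(x)=\int_0^{+\infty}\Big(\frac{\gamma(B_r(x))}{r^m}\Big)^2\,\frac{dr}r
\]
is at most $M^2$ on $\R^n$, then the assumptions of {\rm(i)} hold for $\mathsf k=\kappa$, with $CM$ in place of~$M$.
\end{enumerate}
\end{theorem}

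Since $\kappa_r$ is an average of sharp truncations of $\kappa$, the weak-type bound also applies to $\sup_r|\kappa_r*\sigma|$.

\section{A criterion for exceptional sets}\label{sec:criterion}

In this section $n\ge1$. We produce small sets and oscillating functions by duality.

\begin{definition}[Admissible measure]
A signed Radon measure $T$ on an open set $U\subset\R^n$ is \emph{admissible} if there is $C_T<+\infty$ such that $|\int g\,dT|\le C_T\|g\|_{S^{\alpha,1}}$ for all $g\in C^\infty_c(U)$.
\end{definition}

\begin{proposition}[Dual criterion]\label{res:criterion}
Let $\lambda$ be a finite positive measure on a compact set $E\subset\R^n$. Assume that every admissible measure, on every open set, is singular with respect to $\lambda$.
\begin{enumerate}[(i)]
\item There is a compactly supported $f$ with $0\le f\le1$, which is a limit of $C^\infty_c$ functions in $S^{\alpha,1}(\R^n)$ and oscillates $\lambda$-a.e.
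\item If $\Haus m\mres E$ is bounded by a multiple of $\lambda$, then $E$ satisfies {\rm(E)}, {\rm(C)} and {\rm(R)}.
\end{enumerate}
\end{proposition}

\begin{proof}
\textit{Step 1: approximation.} Let $w\in C_c(\R^n)$ be non-negative, $U=\{w>0\}$ and $\mathcal C=\{g\in C^\infty_c(U):0\le g\le w\}$. We claim that
\begin{equation}\label{eq:approx}
\inf_{g\in\mathcal C}\Big(\|g\|_{S^{\alpha,1}}+\int(w-g)\,d\lambda\Big)=0.
\end{equation}
Suppose that the infimum is $\delta>0$. We apply the Hahn--Banach Theorem to the convex set of the pairs $(g,\int(w-g)\,d\lambda)$, $g\in\mathcal C$, whose second entries are non-negative. It gives a linear functional $T$ on $C^\infty_c(U)$ with $|T(g)|\le\|g\|_{S^{\alpha,1}}$ and
\begin{equation}\label{eq:sep}
T(g)+\int(w-g)\,d\lambda\ge\delta\quad\text{for all } g\in\mathcal C.
\end{equation}
In particular, $T$ is bounded below on $\mathcal C$. Given a compact set $H\subset U$, choose $g_0\in\mathcal C$ with $\frac13w\le g_0\le\frac23w$ on $H$. Then $g_0\pm\varphi\in\mathcal C$ whenever $\varphi$ is smooth, supported in $H$ and $|\varphi|\le\frac13\min_Hw$. Hence $T$ has order zero. It is thus an admissible measure, and so it is singular with respect to $\lambda$.

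We can therefore find a compact set $H\subset U$ with $|T|(H)=0$ and $\int_{U\setminus H}w\,d\lambda<\frac\delta2$. A function $g\in\mathcal C$ which is close enough to $w$ on $H$, and is supported close enough to $H$, violates~\eqref{eq:sep}. This proves~\eqref{eq:approx}.

\smallskip
\textit{Step 2: proof of (i).} Fix $\zeta\in C_c(\R^n)$ with $\chi_E\le\zeta\le1$. Let $t_j=1$ for odd $j$ and $t_j=0$ for even $j$. Starting from $f_0=0$ and $r_0=1$, we define $f_j\in C^\infty_c(\R^n)$ with $0\le f_j\le\zeta$. For odd $j$, we use~\eqref{eq:approx} with $w=\zeta-f_{j-1}$ and put $f_j=f_{j-1}+g$. For even $j$, we use it with $w=f_{j-1}$ and put $f_j=f_{j-1}-g$. In both cases we can ensure that
\[
\|f_j-f_{j-1}\|_{S^{\alpha,1}}+\int|f_j-t_j|\,d\lambda\le2^{-j}r_{j-1}^n.
\]
We then choose $r_j\le\frac12r_{j-1}$ so that $r_j\|\nabla f_j\|_{L^\infty}\le2^{-j}$.

The sequence $f_j$ converges in $S^{\alpha,1}(\R^n)$ to some $f$ with $0\le f\le\zeta$, and $\|f-f_j\|_{L^1}\le2^{-j}r_j^n$. Hence the average of $f$ over $B_{r_j}(x)$ differs from $f_j(x)$ by at most $C2^{-j}$. Since $f_j-t_j\to0$ $\lambda$-a.e., the function $f$ oscillates $\lambda$-a.e.

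\smallskip
\textit{Step 3: proof of (ii).} We may assume that $\Haus m\mres E\le\lambda$. By scaling, a smooth function $\psi$ supported in a ball of radius $r$ satisfies
\begin{equation}\label{eq:bump}
\|\nabla^\alpha\psi\|_{L^1}\le Cr^m\big(\|\psi\|_{L^\infty}+r\|\nabla\psi\|_{L^\infty}\big).
\end{equation}
Take $w=\zeta$, and $g\in\mathcal C$ for which the quantity in~\eqref{eq:approx} is less than $\eps$. The compact set $E\cap\{g\le\frac12\}$ has $\Haus m$ measure less than $2\eps$, so it is covered by finitely many balls with radii $r_i\le1$ and $\sum r_i^m\le C\eps$. Adding the corresponding bump functions to $2g$ gives $\Capa_{\alpha,1}(E)\le C\eps$. This proves~(C).

Next, choose $g_j\in C^\infty_c(\R^n)$ with $g_j\ge\chi_E$ and $\|g_j\|_{S^{\alpha,1}}\le2^{-j}$. The averages of $\sum g_j$ tend to $+\infty$ at every point of $E$, which proves~(E).

Finally, let $F\in L^\infty(\R^n;\R^n)$ be such that $T=\div^\alpha F$ is supported in $E$, and let $\varphi\in C^\infty_c(\R^n)$. Cover a neighborhood of $E\cap\supp\varphi$ by finitely many disjoint dyadic cubes with sides $r_i\le\eps$ and $\sum r_i^m\le C\Haus m(E\cap\supp\varphi)+\eps$. By \cite[Lemma~3.1]{HP70}, there are smooth functions $\psi_i$, supported in the doubled cubes, with $|\psi_i|+r_i|\nabla\psi_i|\le C$ and with sum $1$ on the union of the cubes. Then $T(\varphi)=-\sum_i\int F\cdot\nabla^\alpha(\varphi\psi_i)\,dx$. Using~\eqref{eq:bump} and letting $\eps\to0^+$, we get
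\[
|T(\varphi)|\le C\|F\|_{L^\infty}\|\varphi\|_{L^\infty}\,\lambda(\supp\varphi).
\]
So $T$ is a measure, and $|T|\ll\lambda$. It is also admissible, and therefore $T=0$. This proves~(R).
\end{proof}

\section{The building blocks}\label{sec:blocks}

In this section and in the next one, $n\ge2$. The following proposition is the core of the paper. It is essential that the constant in (a)--(c) is the same for the whole family.

\begin{proposition}[Building blocks]\label{res:blocks}
There is a countable family $\mathscr G$ of probability measures, each with bounded density and compact support in $B_1$, such that every $\gamma\in\mathscr G$ satisfies:
\begin{enumerate}[(a)]
\item $\gamma(B_t(x))\le Ct^m$ for all $x\in\R^n$ and $t>0$;
\item $\gamma(\{\I\sigma>t\})\le C\|\sigma\|/t$ for all finite measures $\sigma$ and $t>0$;
\item $\big|\int\tau(\kappa*Du)\,d\gamma\big|\le C\|Du\|$ for all $\tau\in\mathcal O$ and all $u\in BV(\R^n)$ vanishing outside $B_4$.
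\end{enumerate}
In addition, the family has the following property:
\begin{enumerate}[(a)]\setcounter{enumi}{3}
\item for every invertible non-conformal matrix $A$ and every $N>0$, there are $\gamma\in\mathscr G$ and $g\in C^\infty_c(AB_2)$ with $\|g\|_{S^{\alpha,1}}\le1$ and $\int g(Ax)\,d\gamma(x)\ge N$.
\end{enumerate}
\end{proposition}

\begin{proof}
We build measures in $B_R$, with $R=10n$, and we consider functions $u$ vanishing outside $B_{4R}$. A final dilation only changes the constants.

Fix an integer $J\ge100$ and set $\beta=J^{-2/3}$. Let $\mathcal A_J$ be the compact set of invertible matrices with $|A|,|A^{-1}|\le J$. Put
\[
\mathbf n_\vartheta=\sin\vartheta\,e_1+\cos\vartheta\,e_2,
\qquad
b_A(\vartheta)=|A^{-T}\mathbf n_\vartheta|^s.
\]
We write $\R^n=\R^2\times\R^{n-2}$ and $Z=[0,1]^{n-2}$. If $n=2$, the second factor is omitted.

For $j=0,\dots,J$ we construct a polygon $G_j\subset\R^2$ and a finite family $\mathcal S_j$ of disjoint compact segments in $\partial G_j$. In a neighborhood of each $S\in\mathcal S_j$, the polygon $G_j$ coincides with a half-plane, whose outer normal is denoted by $\mathbf n_{\vartheta_S}$. We set
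\[
E_j=G_j\times Z,\qquad\Gamma_j=\bigcup_{S\in\mathcal S_j}S\times Z.
\]
We also construct decreasing open sets $V_j\supset\Gamma_j$, and positive measures $\lambda_j$ with bounded densities and compact supports. The support of $\lambda_j$ is disjoint from $\overline{V_j}$ and, if $j\ge1$, it is contained in $V_{j-1}$.

To start, let $G_0=[0,1]\times[-1,0]$, and let $\mathcal S_0$ consist of $S=[\frac14,\frac34]\times\{0\}$, with $\vartheta_S=0$. Let $V_0$ be the open $1$-neighborhood of $\Gamma_0$, and let $\lambda_0=\Leb n\mres[3,4]^n$. Steps 1--4 describe the passage from $j-1$ to $j$.

\smallskip
\textit{Step 1: the zigzag.} For a small $r>0$ with $1/r\in\N$, choose finitely many disjoint closed squares $q\subset\R^2$ of side $r$ such that:
\begin{itemize}
\item a midline of $q$ is contained in some $S\in\mathcal S_{j-1}$, and $G_{j-1}\cap q$ is one of the two halves of $q$ determined by it;
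\item $q\times Z\subset V_{j-1}$;
\item the midlines cover a fraction at least $1-\beta^2$ of the total length of $\mathcal S_{j-1}$.
\end{itemize}
Write $\vartheta_q=\vartheta_S$. We obtain $G_j$ by attaching to $G_{j-1}$, in each square, the isosceles triangle having the midline as its base and base angles $\beta$. Its two new sides have length $r/(2\cos\beta)$ and outer normals $\mathbf n_{\vartheta_q\pm\beta}$. Let $S_q^\pm$ be the concentric subsegments of length $r/2$, with $\vartheta_{S^\pm_q}=\vartheta_q\pm\beta$. These segments form $\mathcal S_j$.

Since $J\beta^2\le\frac12$ and $\frac12\big((\vartheta+\beta)^2+(\vartheta-\beta)^2\big)=\vartheta^2+\beta^2$, induction on $j$ gives
\begin{equation}\label{eq:lengths}
\frac14\le\sum_qr\le\frac12,\qquad
\sum_qr\,(\vartheta_q^2+\beta^2)\le j\beta^2,\qquad
\Haus1(\partial G_j)\le4+j\beta^2.
\end{equation}

\smallskip
\textit{Step 2: the layers.} Divide $Z$ into cubes $Z'$ of side $r$, and let $Q$ range over the interiors of the cubes $q\times Z'$. In each $Q$, consider the two plates $P_Q^\pm=S_q^\pm\times\frac12Z'$, where $\frac12Z'$ is the concentric cube of side $r/2$. All these plates are compact and pairwise disjoint, and $E_j$ is a half-space near each of them. For $\rho>0$, define
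\[
\Sigma_Q^\pm=\big\{y\pm t\,\mathbf n_{\vartheta_q\pm\beta} : y\in P_Q^\pm,\ \rho\le t\le2\rho\big\},
\qquad
\lambda_j=\rho^{s-1}\,\Leb n\mres\bigcup_Q\big(\Sigma_Q^+\cup\Sigma_Q^-\big).
\]
For small $\rho$, the layer $\Sigma_Q^+$ lies in $Q\setminus E_j$, the layer $\Sigma_Q^-$ lies in the interior of $Q\cap E_j$, and $\|\lambda_j\|\le C\rho^s$. Integrating first along the hyperplanes parallel to the plate, we see that the contribution of one layer to $\I\lambda_j$ is at most
\[
C\rho^{s-1}\sup_{t_0\in\R}\int_\rho^{2\rho}|t-t_0|^{-s}\,dt\le C.
\]
As $\rho\to0^+$, the layers stay at a fixed positive distance from each other and from $\supp\lambda_i$, $i<j$, while their mass tends to zero. Thus, for small $\rho$,
\begin{equation}\label{eq:pot}
\|\lambda_j\|\le2^{-j},\qquad
\I\lambda_j\le C\ \text{ on }\R^n,\qquad
\I\lambda_j\le4^{-j}\ \text{ on }\bigcup_{i<j}\supp\lambda_i.
\end{equation}
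The earlier measures have bounded densities, so there is $a_j>0$ such that the first inequality below holds for all $x\in\R^n$. The second one then holds for small $\rho$:
\begin{equation}\label{eq:scales}
\sum_{i<j}\lambda_i(B_t(x))\le t^m\ \text{ for } t\le a_j,
\qquad
\lambda_j(B_t(x))\le2^{-j}t^m\ \text{ for } t\ge a_j.
\end{equation}

A matrix $A$ divides the distances from a hyperplane with unit normal $\mathbf n$ by $|A^{-T}\mathbf n|$. Hence, at the point $x=y\pm t\,\mathbf n_{\vartheta_q\pm\beta}$ of $\Sigma_Q^\pm$, formula~\eqref{eq:half} gives
\begin{equation}\label{eq:value}
\kappa*D\chi_{AE_j}(Ax)=\mp c_0\,t^{-s}\,b_A(\vartheta_q\pm\beta)+O(1).
\end{equation}
The error is bounded uniformly with respect to $x$, to small $\rho$ and to $A\in\mathcal A_J$. The number $\rho^{s-1}\int_\rho^{2\rho}t^{-s}\,dt$ does not depend on $\rho$. Therefore, for some $c_1=c_1(n,\alpha)>0$ and all small $\rho$,
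\begin{equation}\label{eq:flux}
\Big|\int\kappa*D\chi_{AE_j}(Ax)\,d\lambda_j(x)
+c_1\sum_qr\,\big(b_A(\vartheta_q+\beta)-b_A(\vartheta_q-\beta)\big)\Big|\le2^{-j}
\end{equation}
for all $A\in\mathcal A_J$.

\smallskip
\textit{Step 3: cancellation between the two layers.} We claim that, if $\rho$ is small enough, then
\begin{equation}\label{eq:cancel}
\Big|\int\tau(\kappa*Du)\,d\lambda_j\Big|\le C_1|Du|(V_{j-1}\setminus\Gamma_j)+2^{-j}\|Du\|
\end{equation}
for all $u\in BV(\R^n)$ and $\tau\in\mathcal O$, where $C_1=C_1(n,\alpha)$.

The surface $\partial E_j$ cuts each cube $Q$ into two domains. They are images of a half-cube under bilipschitz maps with uniformly bounded constants. Let $w$ be the function on $Q$ which equals, on each of the two domains, the mean of $u$ over that domain. The trace and Poincar\'e inequalities on the two sides give the scale-invariant estimate
\begin{equation}\label{eq:trace}
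|D(u-w)|(Q)\le C|Du|(Q\setminus\partial E_j).
\end{equation}
In $Q$ we have $Dw=a_QD\chi_{E_j}$ for some $a_Q\in\R$, and $|a_Q|\,r^{n-1}\le|Dw|(Q)\le C\|Du\|$. We decompose
\[
Du=a_QD\chi_{E_j}+D(u-w)\mres Q+(Du-a_QD\chi_{E_j})\mres(\R^n\setminus Q).
\]
The layers $\Sigma_Q^\pm$ stay away from $\partial Q$ as $\rho\to0^+$. So~\eqref{eq:value}, with $A$ the identity, yields
\[
\big|\kappa*Du(x)\pm c_0a_Qt^{-s}\big|\le C\,\I\big(D(u-w)\mres Q\big)(x)+C'\|Du\|
\quad\text{for a.e.\ } x\in\Sigma_Q^\pm.
\]
Here $C'$ may depend on the geometry fixed in Step 1, but not on $\rho$ or $u$.

Since $\tau$ is odd and the two plates have the same area, the integrals of $\tau(\mp c_0a_Qt^{-s})$ over $\Sigma_Q^\pm$ with respect to $\lambda_j$ cancel exactly. Since $\tau$ is $1$-Lipschitz, Fubini's Theorem, \eqref{eq:pot} and~\eqref{eq:trace} give
\[
\Big|\int_Q\tau(\kappa*Du)\,d\lambda_j\Big|\le C|Du|(Q\setminus\partial E_j)+C'\lambda_j(Q)\|Du\|.
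\]
The sets $Q\setminus\partial E_j$ are disjoint subsets of $V_{j-1}\setminus\Gamma_j$. Summing over $Q$, we obtain~\eqref{eq:cancel} as soon as $C'\|\lambda_j\|\le2^{-j}$. We now fix $\rho$ so that all the requirements of Steps 2 and 3 are met.

\smallskip
\textit{Step 4: the set $V_j$.} Let $W_\delta$ be the open $\delta$-neighborhood of $\Gamma_j$. We claim that, for all small $\delta$,
\begin{equation}\label{eq:cancel2}
\Big|\int\tau(\kappa*Du)\,d\lambda_j\Big|\le C_1|Du|(V_{j-1}\setminus\overline{W_\delta})+2^{1-j}\|Du\|
\end{equation}
for all $\tau\in\mathcal O$ and all $u\in BV(\R^n)$ vanishing outside $B_{4R}$.

Otherwise, \eqref{eq:cancel2} fails for some $\delta_i\to0^+$, $\tau_i$ and $u_i$. By the invariance of $\mathcal O$, we may assume that $\|Du_i\|=1$. Along a subsequence, $u_i\to u$ in $L^1(\R^n)$ with $\|Du\|\le1$, and $\tau_i\to\tau\in\mathcal O$ locally uniformly. By~\eqref{eq:interp}, $\kappa*Du_i\to\kappa*Du$ in $L^1(\R^n)$, and hence in $L^1(\lambda_j)$. The lower semicontinuity of the variation on open sets then gives
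\[
\Big|\int\tau(\kappa*Du)\,d\lambda_j\Big|\ge C_1|Du|(V_{j-1}\setminus\Gamma_j)+2^{1-j},
\]
which contradicts~\eqref{eq:cancel}.

We put $V_j=W_\delta$, with $\delta$ so small that~\eqref{eq:cancel2} holds and $\overline{V_j}\subset V_{j-1}\setminus\supp\lambda_j$. The set $\Gamma_j$ is Lebesgue negligible and has positive distance from $\supp\lambda_j$. So, by~\eqref{eq:lap}, we may also require that
\begin{equation}\label{eq:later}
|\kappa*D\chi_{AF}(Ax)|\le1
\quad\text{for all } x\in\supp\lambda_j,\ A\in\mathcal A_J
\end{equation}
and all sets $F\subset V_j$ of finite perimeter. This completes the induction. Note that $E_J\setminus E_j\subset V_j$ for each $j$.

\smallskip
\textit{Step 5: proof of (a), (b) and (c).} Let $\lambda=\sum_{j=0}^J\lambda_j$. Then $1\le\|\lambda\|\le2$, and we set $\gamma^J=\lambda/\|\lambda\|$.

By~\eqref{eq:pot}, each $\lambda_j$ satisfies $\lambda_j(B_t(x))\le Ct^m$. Given $t>0$, let $j$ be the largest index with $t<a_j$, or $j=0$ if there is none. By~\eqref{eq:scales}, the terms with $i<j$ and those with $i>j$ contribute at most $2t^m$ in total to $\lambda(B_t(x))$. This proves~(a).

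By~\eqref{eq:pot} and Schur's test, the operator with kernel $|x-y|^{-m}$ maps $L^2(\lambda_i)$ to $L^2(\lambda_j)$ with norm at most $C$ if $i=j$, and at most $C2^{-\max\{i,j\}}$ otherwise. The supports of the $\lambda_j$ are disjoint, so its norm on $L^2(\lambda)$ is at most $C$. Now (b) follows from Theorem~\ref{res:cz}(i).

The sets $V_{j-1}\setminus\overline{V_j}$ are disjoint, and $\int|\kappa*Du|\,d\lambda_0\le C\|Du\|$. So (c) follows by summing~\eqref{eq:cancel2} over $j$.

\smallskip
\textit{Step 6: proof of (d).} First let $A$ be an invertible matrix such that
\begin{equation}\label{eq:shear}
A^{-T}e_1\cdot A^{-T}e_2\ne0.
\end{equation}
This means that $b_A'(0)\ne0$. The function $b_A$ is smooth and periodic, so
\[
b_A(\vartheta+\beta)-b_A(\vartheta-\beta)=2\beta\big(b_A'(0)+O_A(|\vartheta|+\beta)\big).
\]
By~\eqref{eq:lengths} and the Cauchy--Schwarz inequality, at each stage $\sum_qr(|\vartheta_q|+\beta)\le C\beta\sqrt J=CJ^{-1/6}$. For large $J$ we have $A\in\mathcal A_J$. We sum~\eqref{eq:flux} over $j$, after replacing $E_j$ with $E_J$ by means of~\eqref{eq:later}. The contribution of $\lambda_0$ is bounded by $C_A$. Since $J\beta=J^{1/3}$, we find
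\[
\Big|\int\kappa*D\chi_{AE_J}(Ax)\,d\gamma^J(x)\Big|
\ge c\,J^{1/3}\big(|b_A'(0)|-C_AJ^{-1/6}\big)-C_A,
\]
and the right-hand side tends to $+\infty$ with $J$.

On the other hand, by~\eqref{eq:lengths} and~\eqref{eq:interp}, the $BV^\alpha$ norm of $\kappa*D\chi_{AE_J}$ is at most $C_A$. We multiply this function by a fixed cut-off function in $C^\infty_c(AB_{2R})$ equal to $1$ on $AB_R$, and we mollify. By~\eqref{eq:loc}, the norm remains at most $C_A$. Since $\gamma^J$ has bounded density, the integral changes as little as we wish. After normalizing, and possibly changing sign, we obtain the function required in~(d).

Finally, let $\mathscr G$ consist of the images of all the $\gamma^J$ under $x\mapsto Ox/R$, where $O$ ranges over a countable dense subset of the orthogonal group. Properties (a)--(c) are invariant under orthogonal maps. If $A$ is not conformal, then $A^{-1}A^{-T}$ is not a multiple of the identity. Hence $AO$ satisfies~\eqref{eq:shear} for a non-empty open set of orthogonal matrices $O$, and (d) follows.
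\end{proof}

\section{Rigidity of the exceptional sets}\label{sec:rigidity}

\subsection{Discretization of a block}

Let $\gamma\in\mathscr G$ and $\ell>0$. In a grid of cubes of side $10\ell$, let $Q_i$ be the cubes with $p_i=\gamma(Q_i)>0$, and let $z_i$ be their centers. Since $\gamma$ has bounded density and $m<n$, for small $\ell$ we have
\begin{equation}\label{eq:small}
\overline{Q_i}\subset B_1,\qquad16\,p_i^{1/m}\le\ell.
\end{equation}
Given $L\ge16$ and $u\in BV_{\rm loc}(\R^n)$, we put $F_r=(\kappa_r-\kappa_L)*Du$ and
\begin{equation}\label{eq:XYO}
X_i=F_\ell(z_i),\qquad
O_i=\sup_{Q_i}|F_\ell-X_i|,\qquad
Y_i=\sup_{\ell\le r\le L}\,\sup_{Q_i}|F_r|.
\end{equation}
The next lemma controls these quantities while making almost no use of the variation of $u$ near the points $z_i$. That part of the variation remains available for the later generations.

\begin{lemma}[Estimate for one generation]\label{res:one}
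Let $\gamma\in\mathscr G$ and $\eps\in(0,1)$. If $\ell$ is small enough, depending on $\gamma$ and $\eps$, then
\[
\Big|\sum_ip_i\,\tau(X_i)\Big|+\sum_ip_iO_i+t\sum_{\{i\,:\,Y_i>t\}}p_i\le Ce
\]
for all $L\ge16$, $u\in BV_{\rm loc}(\R^n)$, $\tau\in\mathcal O$ and $t>0$, where
\[
e=|Du|\Big(B_{2L}\setminus\bigcup_i\overline{B_{2\ell}(z_i)}\Big)+\eps\,|Du|(B_1).
\]
\end{lemma}

\begin{proof}
Let $M$ be a bound for the density of $\gamma$. We assume~\eqref{eq:small} and $M\ell^\alpha\le\eps$.

Let $v$ be obtained by replacing $u$, in each ball $B_{2\ell}(z_i)$, with its mean over the annulus $B_{4\ell}(z_i)\setminus\overline{B_{2\ell}(z_i)}$. These annuli are disjoint, and they are connected because $n\ge2$. Put $\sigma=|Dv|\mres B_{2L}$. The trace and Poincar\'e inequalities give
\[
\|\sigma\|\le Ce,\qquad\|u-v\|_{L^1}\le C\ell\,|Du|(B_1).
\]
Let $\tilde v=\eta(\cdot/4)(v-\bar v)$, where $\bar v$ is the mean of $v$ over $B_4$. Then $\tilde v$ vanishes outside $B_4$, $D\tilde v=Dv$ in $B_2$, and $\|D\tilde v\|\le C\|\sigma\|$.

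For $\ell\le r\le L$, the kernel $\kappa_r-\kappa_L$ is supported in $B_L$, and its gradient is bounded by $CW$, where $W(x)=(\ell+|x|)^{-m-1}$. Define
\[
\mathcal E=W*|u-v|+\ell\,W*\sigma+\big(\chi_{B_\ell}|\cdot|^{-m}\big)*\sigma+\|\sigma\|.
\]
Since $\|W\|_{L^1}=C\ell^{\alpha-1}$ and $\int_{B_\ell}|x|^{-m}\,dx=C\ell^\alpha$, we have
\[
\int\mathcal E\,d\gamma\le CM\ell^\alpha\big(|Du|(B_1)+\|\sigma\|\big)+\|\sigma\|\le Ce.
\]
The function $W$ varies by a bounded factor under translations of size $C\ell$. So, integrating by parts in the term containing $u-v$,
\[
|F_r(x)-(\kappa_r-\kappa_L)*Dv(y)|\le C\mathcal E(y)
\quad\text{for all } x,y\in Q_i,\ \ell\le r\le L.
\]
For $y\in B_1$ we have $|(\kappa_r-\kappa_L)*Dv(y)|\le C\,\I\sigma(y)$. Treating $B_2$ and its complement separately, we also have
\[
|(\kappa_\ell-\kappa_L)*Dv(y)-\kappa*D\tilde v(y)|\le C\mathcal E(y)
\quad\text{for a.e.\ } y\in B_1.
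\]
Therefore, for a.e.\ $y\in Q_i$,
\[
|X_i-\kappa*D\tilde v(y)|+O_i\le C\mathcal E(y),\qquad
Y_i\le C\,\I\sigma(y)+C\mathcal E(y).
\]
Since $p_i=\gamma(Q_i)$, the conclusion follows from Proposition~\ref{res:blocks}(b), (c) and Chebyshev's inequality.
\end{proof}

\subsection{The Cantor set}

Let $(\gamma_k)_{k\ge1}$ be a sequence in which every element of $\mathscr G$ appears infinitely often. Choose $\ell_k\le2^{-k}$ so that~\eqref{eq:small} and Lemma~\ref{res:one} hold for $\gamma_k$ with $\eps=2^{-k}$. Let $z_{k,i}$ and $p_{k,i}$ be the corresponding points and weights, and set
\[
S_{k,i}(x)=z_{k,i}+p_{k,i}^{1/m}x.
\]
For a word $w=(i_1,\dots,i_k)$ of length $|w|=k\ge0$, write
\[
S_w(x)=S_{1,i_1}\circ\dots\circ S_{k,i_k}(x)=x_w+R_wx,
\qquad
\Delta_w=S_w(\overline{B_1}).
\]
Put $d_\emptyset=16$, and $d_{wi}=\ell_{|w|+1}R_w$ for each child $wi$ of $w$. By~\eqref{eq:small},
\begin{equation}\label{eq:tree}
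d_w\ge16R_w,\quad\text{and the balls $B_{4d_{wi}}(x_{wi})$ are disjoint subsets of $\Delta_w$.}
\end{equation}
We define
\[
K=\bigcap_{k\ge0}\,\bigcup_{|w|=k}\Delta_w,
\]
and we let $\nu$ be the probability measure on $K$ with $\nu(\Delta_w)=R_w^m$. For $x\in K$, we let $w_k(x)$ be the word of length $k$ with $x\in\Delta_{w_k(x)}$, and $d_k(x)=d_{w_k(x)}$.

\begin{lemma}[Basic properties of $K$]\label{res:basic}
We have $\nu(B_r(x))\le Cr^m$ for all $x\in\R^n$ and $r>0$, and $c\,\nu\le\Haus m\mres K\le C\nu$. Moreover, $|Du|(K)=0$ for all $u\in BV_{\rm loc}(\R^n)$.
\end{lemma}

\begin{proof}
For $x\in K$ and $w=w_k(x)$, \eqref{eq:tree} gives
\begin{equation}\label{eq:gap}
K\cap B_{d_w}(x)\subset\Delta_w\subset\overline{B_{d_w/8}(x)}.
\end{equation}
Let $d_{k+1}(x)\le r\le d_k(x)$. After rescaling by $S_w^{-1}$, the cubes of $\gamma_{k+1}$ met by $B_r(x)$ lie in a ball of radius $Cr/R_w$. So $\nu(B_r(x))\le CR_w^m(r/R_w)^m$ by Proposition~\ref{res:blocks}(a). This proves the growth bound, which implies that $c\,\nu\le\Haus m\mres K$. Covering $K\cap\Delta_w$ by the balls of a later generation gives $\Haus m(K\cap\Delta_w)\le C\nu(\Delta_w)$, and the opposite inequality follows.

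By~\eqref{eq:gap}, and since $n\ge2$, no subset of $K$ has $(n-1)$-dimensional density $1$ at any point of $K$. Hence $K$ meets every $(n-1)$-rectifiable set in an $\Haus{n-1}$-null set. The last assertion now follows from De Giorgi's Structure Theorem and the coarea formula.
\end{proof}

\subsection{The precise representative on the Cantor set}

\begin{proof}[Proof of Theorem~\ref{res:main}(i)]
By~\eqref{eq:loc}, we may assume that $f\in BV^\alpha(\R^n)$. Write $D^\alpha f=Du$.

\smallskip
\textit{Step 1: summation over the generations.} For each word $w$, put
\[
e_w=|Du|\Big(B_{2d_w}(x_w)\setminus\bigcup_i\overline{B_{2d_{wi}}(x_{wi})}\Big)+2^{-|w|-1}|Du|(\Delta_w).
\]
By~\eqref{eq:tree}, the sets in the first term are pairwise disjoint as $w$ ranges over all words. Hence
\begin{equation}\label{eq:budget}
\sum_we_w\le2\|Du\|.
\end{equation}
Let $|w|=k-1$. We apply Lemma~\ref{res:one} to $\gamma_k$, to $L=d_w/R_w$ and to the function $u_w=R_w^{-s}\,u\circ S_w$. This function satisfies
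\[
|Du_w|(F)=R_w^{-m}|Du|(S_wF),\qquad
\kappa_r*Du_w=(\kappa_{rR_w}*Du)\circ S_w.
\]
Let $\mathsf X_k,\mathsf O_k,\mathsf Y_k$ be the functions on $K$ which take, on $K\cap\Delta_{wi}$, the resulting values $X_i,O_i,Y_i$ in~\eqref{eq:XYO}. Then $|\mathsf X_k|\le\mathsf Y_k$ and, for $x\in K$ and $d_k=d_k(x)$,
\begin{equation}\label{eq:incr}
\begin{aligned}
&|(\kappa_{d_k}-\kappa_{d_{k-1}})*Du(x)-\mathsf X_k(x)|\le\mathsf O_k(x),\\
&|(\kappa_r-\kappa_{d_{k-1}})*Du(x)|\le\mathsf Y_k(x)\quad\text{for } d_k\le r\le d_{k-1}.
\end{aligned}
\end{equation}
We regard $(K,\nu)$ as a probability space, with the filtration $\mathcal F_k$ generated by the balls $\Delta_w$, $|w|=k$. The three functions just defined are $\mathcal F_k$-measurable. We multiply the estimate of Lemma~\ref{res:one} by $\nu(\Delta_w)=R_w^m$ and sum over $w$, using~\eqref{eq:budget}. For all $\tau\in\mathcal O$ and $t>0$, we get
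\begin{equation}\label{eq:three}
\sum_{k\ge1}\Big(\mathbb E\,\big|\mathbb E[\tau(\mathsf X_k)\mid\mathcal F_{k-1}]\big|+\mathbb E\,\mathsf O_k+t\,\nu(\{\mathsf Y_k>t\})\Big)\le C\|Du\|.
\end{equation}

\smallskip
\textit{Step 2: convergence.} We argue as in Kolmogorov's three-series theorem. By~\eqref{eq:three} and the Borel--Cantelli Lemma, $\mathsf Y_k\to0$ and $\sum\mathsf O_k<+\infty$ $\nu$-a.e. Fix $t>0$ and let $\xi_k=\max\{-t,\min\{\mathsf X_k,t\}\}$. Then
\[
\sum_k\mathbb E\,\xi_k^2\le\int_0^t2a\sum_k\nu(\{\mathsf Y_k>a\})\,da\le Ct\|Du\|.
\]
So the martingale series $\sum(\xi_k-\mathbb E[\xi_k\mid\mathcal F_{k-1}])$ converges a.e., and the square of its $L^2(\nu)$ norm is at most $Ct\|Du\|$. The truncation at height $t$ belongs to $\mathcal O$. Hence, by~\eqref{eq:three}, the series $\sum\mathbb E[\xi_k\mid\mathcal F_{k-1}]$ converges absolutely a.e., with $L^1(\nu)$ norm at most $C\|Du\|$.

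Almost surely $\xi_k=\mathsf X_k$ for large $k$, so $\sum\mathsf X_k$ converges a.e. By~\eqref{eq:incr}, $\kappa_r*Du(x)$ has a finite limit as $r\to0^+$ for $\nu$-a.e.\ $x$. Since $|Du|(K)=0$, we also have $|Du|(B_r(x))=o(r^m)$ for $\Haus m$-a.e.\ $x\in K$, by \cite[Theorem~2.56]{AFP00}. Lemma~\ref{res:leb} shows that $\nu$-a.e.\ point is a Lebesgue point of $f$.

Furthermore, $|f^\star-\sum\mathsf X_k|\le\sum\mathsf O_k+|\kappa_{16}*Du|$ a.e., the last term is at most $C\|Du\|$, and $\sum\mathsf X_k=\sum\xi_k$ outside $\bigcup_k\{\mathsf Y_k>t\}$. Chebyshev's inequality and the bounds above give the weak-type trace inequality
\begin{equation}\label{eq:weak}
\nu(\{|f^\star|>t\})\le\frac{C_2}t\,\|D^\alpha f\|
\quad\text{for all } f\in BV^\alpha(\R^n),\ t>0.
\end{equation}

\smallskip
\textit{Step 3: subsets of positive measure.} Let $K_0\subset K$ be compact, with $\nu(K_0)>0$. Property~(E) fails by Step 2, and (C) fails by~\eqref{eq:weak}. For~(R) we use a duality argument in the manner of Davie and {\O}ksendal~\cite{DO82}.

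The set $\mathcal H$ of all $\theta\in L^\infty(\nu)$ with $0\le\theta\le\chi_{K_0}$ and $\int\theta\,d\nu\ge\frac12\nu(K_0)$ is convex and weakly* compact. Let $g\in C^\infty_c(\R^n)$ satisfy $\|\nabla^\alpha g\|_{L^1}\le1$. By~\eqref{eq:weak}, the characteristic function $\theta$ of $K_0\cap\{g\le2C_2/\nu(K_0)\}$ belongs to $\mathcal H$, and $\int g\theta\,d\nu\le2C_2$. By the Minimax Theorem, a single $\theta\in\mathcal H$ satisfies this bound for all such $g$. That is,
\[
\Big|\int g\,\theta\,d\nu\Big|\le2C_2\|\nabla^\alpha g\|_{L^1}\quad\text{for all } g\in C^\infty_c(\R^n).
\]
The Hahn--Banach Theorem gives $F\in L^\infty(\R^n;\R^n)$ with $\div^\alpha F=\theta\nu$. This measure is non-zero and is supported in $K_0$, so (R) fails.
\end{proof}

\subsection{Non-conformal images of the Cantor set}

\begin{proof}[Proof of Theorem~\ref{res:main}(ii)]
Let $\lambda=\Phi_\#(\nu\mres K_0)$. Since $D\Phi$ is bounded on $K_0$, we have $\Haus m(\Phi(F))\le C_\Phi\Haus m(F)$ for all Borel sets $F\subset K_0$. So $\Haus m\mres\Phi(K_0)$ is bounded by a multiple of $\lambda$. By Proposition~\ref{res:criterion}, it suffices to show that an admissible measure $T$ on an open set $U$ is singular with respect to $\lambda$.

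Let $\tilde T=(\Phi^{-1})_\#T$, and let $\theta$ be the density of its absolutely continuous part with respect to $\nu$. We have to prove that $\theta=0$ $\nu$-a.e.\ in $K_0\cap\Phi^{-1}(U)$. By Besicovitch's Differentiation Theorem and Lemma~\ref{res:basic}, $\nu$-a.e.\ point $x$ of this set satisfies
\begin{equation}\label{eq:diff}
|\tilde T-\theta(x)\nu|(B_r(x))=o(r^m)\quad\text{as } r\to0^+.
\end{equation}
Fix such a point and $N>0$. Let $A=D\Phi(x)$, and take $\gamma$ and $g$ from Proposition~\ref{res:blocks}(d).

Let $k\to+\infty$ along the indices with $\gamma_{k+1}=\gamma$, and write $w=w_k(x)$. Define
\[
g_k(y)=g\Big(\frac{y-\Phi(x)-A(x_w-x)}{R_w}\Big).
\]
For large $k$ we have $g_k\in C^\infty_c(U)$ and, by scaling, $\|g_k\|_{S^{\alpha,1}}\le R_w^m$. The homeomorphism $\Phi$ is differentiable at $x$ with invertible differential, so $\Phi^{-1}$ is differentiable at $\Phi(x)$. Also, $|x-x_w|\le R_w$. Consequently, the functions $g_k\circ\Phi\circ S_w$ are eventually supported in $B_3$, and they converge uniformly to $g\circ A$.

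By~\eqref{eq:tree}, the restriction of $R_w^{-m}(S_w^{-1})_\#\nu$ to $B_3$ is a probability measure. It gives the same mass as $\gamma$ to each cube of a grid of side $10\ell_{k+1}$, and thus converges weakly to $\gamma$. Together with~\eqref{eq:diff}, this gives
\[
R_w^{-m}\int g_k\,dT=R_w^{-m}\int g_k\circ\Phi\,d\tilde T\longrightarrow\theta(x)\int g\circ A\,d\gamma.
\]
The left-hand side is at most $C_T$ in absolute value. So $N|\theta(x)|\le C_T$ for every $N$, and $\theta(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:rigidity}]
Similarities preserve the three properties, because $\nabla^\alpha$ is homogeneous and covariant under isometries.

Conversely, let $\Psi$ be a quasiconformal homeomorphism of $\R^n$ which is not a similarity. Then $\Phi=\Psi^{-1}$ is quasiconformal, and so it is differentiable a.e.\ with invertible differential~\cite{V71}. If $D\Phi$ were conformal a.e., then $\Phi$ would be $1$-quasiconformal. It would then be a similarity, by Weyl's Lemma for $n=2$ and by the Liouville Theorem of Gehring and Reshetnyak for $n\ge3$, see~\cite{IM01}. Hence there is a compact set $G$ with $|G|>0$ on which $D\Phi$ exists and is bounded, invertible and nowhere conformal.

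By Fubini's Theorem, $\int_{\R^n}\nu(G-z)\,dz=|G|$. So $K_0=K\cap(G-z)$ has positive $\nu$ measure for some $z\in\R^n$. By Theorem~\ref{res:main}(ii), applied to $\Phi(\cdot+z)$, the set $E=\Phi(K_0+z)$ has all three properties. By Theorem~\ref{res:main}(i), its image $\Psi(E)=K_0+z$ has none of them.
\end{proof}

\section{The optimal Hausdorff gauge}\label{sec:gauge}

In this section $n\ge1$, and we normalize $\omega(1)=1$.

\subsection{The convergent case}

\begin{proof}[Proof of Theorem~\ref{res:gauge}(i)]
By~\eqref{eq:loc}, we may assume that $f\in BV^\alpha(\R^n)$. Let $\mu=D^\alpha f$. Suppose that the Borel set of the non-Lebesgue points of $f$ has positive $\Haus h$ measure. By Frostman's Lemma, it contains the support of a non-zero, compactly supported positive measure $\gamma$ such that $\gamma(B_r(x))\le h(r)$ for all $x$ and $r$.

For $\gamma$-a.e.\ $x$, the ratio $|\mu|(B_r(x))/\gamma(B_r(x))$ stays bounded as $r\to0^+$. Since $\omega(r)\to0$, we have $|\mu|(B_r(x))=o(r^m)$ at these points.

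If $B$ is a ball of radius $\delta$, then
\[
\mathcal W(\gamma\mres B)\le\int_0^\delta\omega(r)^2\,\frac{dr}r+C\omega(\delta)^2=M_\delta^2,
\]
and $M_\delta\to0$ as $\delta\to0^+$. Let $\Omega(x)=\limsup_{r,r'\to0^+}|(\kappa_r-\kappa_{r'})*\mu(x)|$. On $B$ we have $\Omega\le2\sup_r|\kappa_r*(\mu\mres2B)|$, so Theorem~\ref{res:cz} gives
\[
\gamma(B\cap\{\Omega>t\})\le CM_\delta\,|\mu|(2B)/t.
\]
We sum over a covering by such balls whose doubles have bounded overlap, and we let $\delta\to0^+$. It follows that $\Omega=0$ $\gamma$-a.e. By Lemma~\ref{res:leb}, $\gamma$-a.e.\ point is then a Lebesgue point of $f$, a contradiction.
\end{proof}

\subsection{The divergent case}

\begin{proof}[Proof of Theorem~\ref{res:gauge}(ii)]
In Steps 1 and 2 we take $n=1$, so that $m=s$ and $h(r)=r^s\omega(r)$.

Define $r_k$ by $h(r_k)=2^{-k}$. The assumptions on $\omega$ give $2^{-1/s}\le r_{k+1}/r_k\le\frac12$. Starting from $[0,1]$, replace each closed interval of length $r_k$ with its two end subintervals of length $r_{k+1}$. Let $\lambda$ be the probability measure which gives mass $2^{-k}$ to each interval of generation $k$. Then $\lambda(B_r(x))\le Ch(r)$ for all $x$ and $r$. Also, if $I$ is an interval of the construction, then $(\lambda\mres I)(B_r(x))\ge c\,h(r)$ for all $x\in\supp(\lambda\mres I)$ and $r\le|I|$.

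\smallskip
\textit{Step 1: a lower bound.} Fix such an interval $I$. Let $\varrho_\eps$ be a standard mollifier supported in $[-\eps,\eps]$, and put
\[
\lambda_\eps=\varrho_\eps*(\lambda\mres I),\qquad
M_\eps^2=\int_{4\eps}^{|I|}\omega(r)^2\,\frac{dr}r.
\]
By assumption, $M_\eps\to+\infty$ as $\eps\to0^+$. The density of $\lambda_\eps$ is at most $Ch(\eps)/\eps$, and its total mass is $h(|I|)$. So the ranges $r<4\eps$ and $r>|I|$ contribute at most $C$ to $\mathcal W\lambda_\eps$. Hence, for small $\eps$,
\begin{equation}\label{eq:wolff}
\mathcal W\lambda_\eps\le CM_\eps^2\ \text{ on }\R,\qquad
\mathcal W\lambda_\eps\ge cM_\eps^2\ \text{ on }\supp\lambda_\eps.
\end{equation}

We now symmetrize as in~\cite{P04}. Take three points on the line with consecutive gaps $a,b>0$. The sum of $\kappa(x-y)\kappa(x-z)$ over their cyclic permutations is a positive constant times
\[
\frac{a^s+b^s-(a+b)^s}{a^sb^s(a+b)^s}\ge\frac{2-2^s}{(a+b)^{2s}}.
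\]
Integrating in the three variables, we get
\[
\int|\kappa*\lambda_\eps|^2\,d\lambda_\eps\ge c\int\mathcal W\lambda_\eps\,d\lambda_\eps\ge cM_\eps^2\,\lambda(I).
\]
By~\eqref{eq:wolff} and Theorem~\ref{res:cz}, we also have $\int|\kappa*\lambda_\eps|^4\,d\lambda_\eps\le CM_\eps^4\,\lambda(I)$. The Paley--Zygmund inequality then gives $c_2=c_2(\alpha)>0$ such that, for all small $\eps$,
\begin{equation}\label{eq:pz}
\lambda_\eps(\{|\kappa*\lambda_\eps|>2c_2M_\eps\})\ge c_2\,\lambda(I).
\end{equation}

\smallskip
\textit{Step 2: admissible measures are singular.} Suppose that an admissible measure $T$ on $U\subset\R$ is not singular with respect to $\lambda$, and let $\delta>0$. We differentiate $T$ with respect to $\lambda$ at a point where the density is not zero, and we divide $T$ by that density. This gives an interval $I\subset U$ of the construction with $|T-\lambda|(I)\le\delta\lambda(I)$. Choose $\zeta\in C^\infty_c(U\cap(-1,2))$ with $\chi_I\le\zeta\le1$, supported so close to $I$ that
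\[
\sigma=\zeta T-\lambda\mres I
\quad\text{satisfies}\quad
\|\sigma\|\le2\delta\lambda(I).
\]

For $a\in[-1,2]$ we have $\kappa(\cdot-a)=\kappa*D\chi_{(a,5)}+\kappa(\cdot-5)$. By~\eqref{eq:interp} and~\eqref{eq:loc}, the functions $\zeta\,\kappa(\cdot-a)$ are thus bounded in $BV^\alpha(\R)$. Averaging in $a$ and using that $T$ is admissible, we see that $\kappa*\varrho_\eps*(\zeta T)$ is bounded on $\supp\lambda_\eps$, uniformly for small $\eps$. Now
\[
\kappa*\lambda_\eps=\kappa*\varrho_\eps*(\zeta T)-\kappa*\varrho_\eps*\sigma
\]
and $M_\eps\to+\infty$. So, for small $\eps$, \eqref{eq:pz}, \eqref{eq:wolff} and Theorem~\ref{res:cz} give
\[
c_2\,\lambda(I)\le\lambda_\eps(\{|\kappa*\varrho_\eps*\sigma|>c_2M_\eps\})\le C\|\sigma\|\le C\delta\,\lambda(I).
\]
This is impossible for small $\delta$. Hence Proposition~\ref{res:criterion}(i) applies to $\lambda$, and gives a function $f_1$ which oscillates on a Borel set $F\subset\R$ with $\lambda(F)=1$.

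\smallskip
\textit{Step 3: conclusion.} If $n=1$, we take $f=f_1$. If $n\ge2$, we write $x=(x_1,x')$ and fix $\psi\in C^\infty_c(\R^{n-1})$ with $0\le\psi\le1$ and $\psi=1$ near $[0,1]^{n-1}$. For $g\in C^\infty_c(\R)$, integration of the kernel in $y'$ shows that
\[
\nabla^\alpha(g\otimes\psi)(x)=c\,\psi(x')\,\nabla^\alpha g(x_1)\,e_1
+\mu_{n,\alpha}\int_{\R^n}\frac{y\,g(x_1+y_1)\big(\psi(x'+y')-\psi(x')\big)}{|y|^{n+\alpha+1}}\,dy.
\]
The last term has $L^1$ norm at most $C_\psi\|g\|_{L^1}\int_{\R^n}\min\{1,|y|\}|y|^{-n-\alpha}\,dy$. Therefore
\[
\|g\otimes\psi\|_{S^{\alpha,1}(\R^n)}\le C_\psi\|g\|_{S^{\alpha,1}(\R)},
\]
and $f=f_1\otimes\psi$ belongs to $S^{\alpha,1}(\R^n)$.

At a point of $F\times[0,1]^{n-1}$, the averages of $f$ and of $1-f$ over small balls are at most $C$ times the corresponding averages of $f_1$ and of $1-f_1$. So $f$ oscillates on this set. The set has positive $\Haus h$ measure, because $\lambda\otimes\Leb{n-1}$ gives mass at most $Cr^{n-\alpha}\omega(r)$ to every ball of radius $r$.
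\end{proof}

\end{document}
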